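\documentclass[12pt, letterpaper]{article}
\usepackage{amssymb, amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\HS}{\operatorname{HS}}

\title{Integrable vector fields and varieties of general type in positive characteristic}
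\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an effective version of Cartier's theorem for projective varieties in characteristic $p$, and apply it to automorphisms and deformations of varieties of general type. We show that an $n$-dimensional projective variety with canonical singularities, whose canonical divisor is Cartier, nef and big, has no nonzero vector field if $p>C_nK^n$. For surfaces, $p>\max\{1250,400K^2\}$ suffices. We construct examples showing that the linear growth is optimal in every dimension $n\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}
We fix an algebraically closed field $k$ of characteristic $p>0$. Varieties and curves are integral. A \emph{vector field} on $X$ is a global section of $\Der_k(\OO_X)$. A variety is \emph{ruled} if it is birational to some $W\times\PP^1$.

In characteristic $0$, every derivation can be exponentiated. This is the reason for Cartier's theorem that group schemes are smooth. In characteristic $p$, a derivation need not extend to a Hasse--Schmidt derivation, and deformation theory suffers from this in two ways. Locally, non-integrable derivations can destroy Schlessinger's condition $(H_1)$ for the locally trivial deformation functor $\Def'_X$, as Miyamoto showed in \cite{Miy} (see also \cite{Miy2}). Globally, a non-integrable vector field makes the automorphism group scheme $\Aut_X$ non-reduced. Then $\Def_X$ is not pro-representable, and the moduli stack is not Deligne--Mumford at $X$. The global problem occurs even for smooth surfaces of general type \cite{Lan}.

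This paper is about the following question: \emph{how large can $p$ be, in terms of the numerical invariants of $X$, if $X$ has a non-integrable vector field?} For canonical models of surfaces, boundedness over $\ZZ$ gives a non-effective bound in terms of $K^2$. Tziolas \cite{Tzi} studied the problem of making it explicit. He proved that a surface with a vector field is unirational once $p$ exceeds an explicit function of $K^2$, which leaves the unirational case open. For results on the size of the Frobenius kernel of $\Aut_X$, see \cite{ST}. In arbitrary dimension, we know of no published bound in terms of $K^n$. Our main result is the following.

\begin{theorem}[= Theorem \ref{general type thm}, Proposition \ref{example prop}]\label{intro 1}
For every $n$ there is an explicit constant $C_n$ with the following property. Let $X$ be a projective variety of dimension $n$ with canonical singularities, such that $K_X$ is nef and big and $rK_X$ is Cartier. If
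$$p>C_n\,r^nK_X^n,$$
then $X$ has no nonzero vector field, $\Aut_X$ is finite \'etale of order prime to $p$, and $\Def_X$ is pro-representable.

Conversely, for every $n\ge2$ and $p\ge5$ there is such an $X$, with $r=1$ and $K_X$ ample, that has a nonzero vector field and satisfies $K_X^n=2^{n-2}n!\,(p-3)$.
\end{theorem}

Thus the largest bad characteristic grows exactly linearly with the volume. We make no assumption on uniruledness or liftability, and we use neither resolution of singularities nor the minimal model program. The constant $C_n$ is very large. For surfaces we obtain a reasonable one, and the local pathology of \cite{Miy} disappears in the same range.

\begin{theorem}[= Theorem \ref{surface thm}]\label{intro 2}
Let $X$ be the canonical model of a surface of general type, and suppose that $p>\max\{1250,\,400K_X^2\}$. Then $\Aut_X$ is finite \'etale of order prime to $p$, and both $\Def_X$ and $\Def'_X$ are pro-representable.
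\end{theorem}

In particular, the moduli stack of canonical surfaces is Deligne--Mumford in these characteristics. The examples show that $400$ cannot be replaced by a number smaller than $1/2$. They have rational double points, and we do not know whether linear growth is also optimal among smooth varieties.

In Section 2, we prove an effective form of Cartier's theorem. It holds for arbitrary singularities, and the dimension of the ambient space does not enter the bound.

\begin{theorem}[= Theorem \ref{Cartier thm}]\label{intro 3}
Let $X\subset\PP^N$ be a nondegenerate variety of dimension $n\ge1$ and degree $d$. Suppose that $X$ is an irreducible component of an intersection of hypersurfaces of degree $e\ge2$. If $p>e^nd$, then the stabilizer of $X$ in $\operatorname{GL}_{N+1}$ is smooth, and its group of components has order prime to $p$.
\end{theorem}

Nilpotent vector fields are integrated by truncated exponentials, as in the work of Nori \cite{Nor} and Serre \cite{Ser}. For a semisimple vector field, we show that either its weights come from a torus acting on $X$, or they produce an inseparable rational map of degree at most $e^nd$. Additive relations among weights were used by Xiao \cite{Xia} to bound abelian automorphism groups of complex surfaces. The general linear bound for automorphism groups in characteristic $0$ is due to Hacon, McKernan and Xu \cite{HMX}.

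In Sections 3 and 4, we construct a birational model to which Theorem \ref{intro 3} applies, with $e$ depending only on $n$ and with $d$ linear in the volume. Section 3 shows that a variety has equations of low degree if its degree is comparable to $N$. Section 4 shows that adjoint linear systems have enough sections for this. There we use the Frobenius trace as Musta\c{t}\u{a} and Schwede do in \cite{MS}, and we count leading exponents as Okounkov does in \cite{Oko}. We also need a lower bound for Seshadri constants at very general points. In characteristic $0$, such a bound is the theorem of Ein, K\"uchle and Lazarsfeld \cite{EKL}, whose proof uses generic smoothness. We obtain the case that we need from the equations of low degree.

In Section 5, we prove the first part of Theorem \ref{intro 1}, together with versions for polarized varieties of any Kodaira dimension. Section 6 treats surfaces, and Section 7 contains the examples.

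\section{Integrability of linear vector fields}

Recall that a $k$-derivation $\xi$ of a $k$-algebra $R$ is \emph{integrable} if there is a $k$-algebra homomorphism $R\to R[[t]]$ of the form $x\mapsto x+\xi(x)t+\cdots$. In other words, $\xi$ is the first term of a Hasse--Schmidt derivation of infinite length.

\begin{definition}\label{setting def}
Let $X\subset\PP^N$ be a nondegenerate variety of dimension $n\ge1$ and degree $d$. Let $V$ be the space of linear forms, $I=\bigoplus I_j\subset\Sym V$ the ideal of $X$, and $R=\Sym V/I$. We write $G_X\subset\operatorname{GL}(V)$ for the subgroup scheme preserving $I$. Its Lie algebra is
$$\mathfrak{g}_X=\{\xi\in\operatorname{End}(V)\mid \xi(I)\subset I\},$$
where $\xi$ acts on $\Sym V$ as a derivation. We say that $X$ is \emph{generically cut out in degree $e$} if $X$ is an irreducible component of the zero set $Z(I_e)$.
\end{definition}

An element of $\mathfrak g_X$ is the same as a derivation of $R$ of degree $0$, and it induces a derivation of $k(X)$. We will often use the classical inequality
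\begin{equation}\label{minimal degree}
N+1\le d+n,
\end{equation}
which also follows from the leading term in Lemma \ref{Hilbert lem} below.

\begin{lemma}\label{component lem}
Suppose that $X$ is generically cut out in degree $e$. Then every smooth connected subgroup of $\operatorname{GL}(V)$ that preserves $I_e$ is contained in $(G_X)_{\mathrm{red}}$.
\end{lemma}
\begin{proof}
Such a group preserves $Z(I_e)$. Being connected, it preserves each irreducible component.
\end{proof}

\begin{lemma}\label{degree lem}
Let $f_1,\dots,f_n$ be a transcendence basis of $k(X)$ such that each $f_i$ is a quotient of two forms of degree $e$. Then $[k(X):k(f_1,\dots,f_n)]\le e^nd$.
\end{lemma}
\begin{proof}
Let $Y$ be the normalization of the graph of $(f_i):X\dashrightarrow(\PP^1)^n$. Let $A$ be the pull-back to $Y$ of a hyperplane, and $F_i$ the pull-back of a point of the $i$-th factor. These divisors are nef, and $eA-F_i$ is linearly equivalent to an effective divisor. The degree in question is $F_1\cdots F_n$. Replacing the $F_i$ by $eA$ one at a time, we get $F_1\cdots F_n\le e^nA^n=e^nd$.
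\end{proof}

In the next two propositions, we assume that $X$ is generically cut out in degree $e\ge2$ and that $p>e^nd$.

\begin{proposition}\label{nilpotent prop}
Every nilpotent element of $\mathfrak g_X$ lies in $\Lie(G_X)_{\mathrm{red}}$. Every unipotent element of $G_X(k)$ lies in the identity component of $G_X$.
\end{proposition}
\begin{proof}
By (\ref{minimal degree}), we have $eN\le e(d+n-1)\le e^nd<p$. Let $\xi\in\operatorname{End}(V)$ be nilpotent. Since $\xi^{N+1}=0$, the formula
$$g(t)=\sum_{i=0}^N\frac{t^i\xi^i}{i!}$$
defines a homomorphism $\mathbb G_a\to\operatorname{GL}(V)$ with derivative $\xi$. By the Leibniz rule and the inequality $eN<p$, the action of $g(t)$ on $\Sym^eV$ is given by
\begin{equation}\label{exp eq}
\sum_{i=0}^{eN}\frac{t^i\xi^i}{i!}.
\end{equation}
If $\xi\in\mathfrak g_X$, then this operator preserves $I_e$. The first assertion now follows from Lemma \ref{component lem}.

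Let $u\in G_X(k)$ be unipotent, and take for $\xi$ the truncated logarithm of $u$, so that $g(1)=u$. Then $g(t)$ preserves $I_e$ for all $t\in\mathbb F_p$. As (\ref{exp eq}) has degree less than $p$ in $t$, it preserves $I_e$ for every $t$. We conclude again by Lemma \ref{component lem}.
\end{proof}

\begin{proposition}\label{toral prop}
Every $\xi\in\mathfrak g_X$ with $\xi^p=\xi$ lies in $\Lie(G_X)_{\mathrm{red}}$.
\end{proposition}
\begin{proof}
Choose a basis $x_0,\dots,x_N$ of $V$ with $\xi(x_i)=w_ix_i$ and $w_i\in\mathbb F_p$. For $a\in\ZZ^{N+1}$, put $w(a)=\sum a_iw_i$. Let $\Lambda\subset\ZZ^{N+1}$ be generated by the differences $a-b$, where $x^a$ and $x^b$ are monomials of degree $e$ with $w(a)=w(b)$. Let $\Lambda'=\QQ\Lambda\cap\ZZ^{N+1}$, and let $S$ be the diagonal torus with character group $\ZZ^{N+1}/\Lambda'$.

By construction, $S$ acts by scalars on each eigenspace of $\xi$ in $\Sym^eV$. The space $I_e$ is the sum of its intersections with these eigenspaces. Hence $S$ preserves $I_e$, and $S\subset(G_X)_{\mathrm{red}}$ by Lemma \ref{component lem}. It remains to prove that $\xi\in\Lie S$, which means that $w(\Lambda')=0$.

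Suppose that $w(c)\ne0$ for some $c\in\Lambda'$. The entries of $c$ have sum zero, so $u=x^c$ is a nonzero element of $k(X)$, and $\xi(u)=w(c)u\neq0$. Let $F\subset k(X)$ be generated over $k$ by the quotients $x^a/x^b$ with $a,b$ as above. Then $\xi(F)=0$, and a positive power of $u$ lies in $F$. Choose a transcendence basis $f_1,\dots,f_s$ of $F$ among these quotients, and put $F_0=k(f_1,\dots,f_s)$. The element $u$ is algebraic over $F_0$. It is not separable over $F_0$, because $\xi(F_0)=0$ and $\xi(u)\ne0$. Thus $[F_0(u):F_0]\ge p$.

Complete $f_1,\dots,f_s$ to a transcendence basis $f_1,\dots,f_n$ of $k(X)$ by functions of the form $x_ix_0^{e-1}/x_0^e$. The new functions are algebraically independent over $F_0(u)$. By Lemma \ref{degree lem}, we obtain
$$p\le[F_0(u):F_0]=[k(f_1,\dots,f_n,u):k(f_1,\dots,f_n)]\le e^nd,$$
which is a contradiction.
\end{proof}

\begin{theorem}\label{Cartier thm}
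In the setting of Definition \ref{setting def}, suppose that $X$ is generically cut out in degree $e\ge2$ and that $p>e^nd$. Then $G_X$ is smooth, and its group of components has order prime to $p$. In particular, every derivation of $R$ of degree $0$ is integrable.
\end{theorem}
\begin{proof}
Let $\xi\in\mathfrak g_X$. The span of $\xi,\xi^p,\xi^{p^2},\dots$ lies in $\mathfrak g_X$, and the $p$-th power map is a $p$-linear endomorphism of it. As $k$ is algebraically closed, this space is spanned by elements killed by a power of this map and elements fixed by it. By Propositions \ref{nilpotent prop} and \ref{toral prop}, we get $\mathfrak g_X=\Lie(G_X)_{\mathrm{red}}$. Hence $G_X$ is smooth, and every tangent vector at the identity extends to a $k[[t]]$-point.

If an element of $G_X(k)$ had order $p$ in the group of components, then so would its unipotent part. This is excluded by Proposition \ref{nilpotent prop}.
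\end{proof}

\begin{corollary}\label{nonruled cor}
In the situation of Theorem \ref{Cartier thm}, suppose that $X$ is not ruled. Then $\mathfrak g_X$ consists of scalars, and $G_X(k)/k^\times$ is finite of order prime to $p$.
\end{corollary}
\begin{proof}
Since $X$ is irreducible and nondegenerate, $G_X(k)/k^\times$ acts faithfully on $X$. If $G_X/\mathbb G_m$ had positive dimension, then $\mathbb G_a$ or $\mathbb G_m$ would act nontrivially on $X$. A variety with such an action is ruled \cite{Ros, Mat}. Hence the identity component of the smooth group $G_X$ is $\mathbb G_m$.
\end{proof}

\section{Equations of low degree}

For a closed subvariety $Z\subset\PP^N$, we write $h_Z$ for the Hilbert function of its homogeneous coordinate ring. The following estimate is classical.

\begin{lemma}\label{Hilbert lem}
If $Z\subset\PP^N$ is a nondegenerate variety of dimension $s\ge1$, then
$$h_Z(e)\ge\binom{e+s}{s}+(N-s)\binom{e+s-1}{s}\quad\text{for all }e\ge0.$$
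\end{lemma}
\begin{proof}
Let $s=1$. Linear forms have $N+1$ different orders of vanishing at a smooth point of $Z$. Sums of $e$ of these orders take at least $eN+1$ values, which is the assertion.

Let $s\ge2$. A general hyperplane section $Z'$ is integral by Bertini's theorem. It is nondegenerate in $\PP^{N-1}$ because $H^0(\OO_Z)=k$. We have $h_Z(e)-h_Z(e-1)\ge h_{Z'}(e)$, and the lemma follows by induction on $s$ and $e$.
\end{proof}

\begin{proposition}\label{equation prop}
In the setting of Definition \ref{setting def}, suppose that $X$ is not generically cut out in degree $e$. Then $N\ge n+1$ and
$$h_X(e)\ge\binom{e+n+1}{n+1}+(N-n-1)\binom{e+n}{n+1}.$$
\end{proposition}
\begin{proof}
There is a variety $Z$ of dimension $n+1$ with $X\subset Z\subset Z(I_e)$. It is nondegenerate, and $h_Z(e)=h_X(e)$. Now apply Lemma \ref{Hilbert lem}.
\end{proof}

\begin{corollary}\label{equation cor}
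Let $\lambda$ be a positive integer. If $d\le\lambda(N+1)$, then $X$ is generically cut out in degree $e=(n+3)!\,\lambda$.
\end{corollary}
\begin{proof}
Applying (\ref{minimal degree}) to the $e$-th Veronese image of $X$, we get $h_X(e)\le e^nd+n\le(n+1)e^nd$. If the conclusion fails, then $N-n\ge1$, so that $N+1\le(n+2)(N-n)$. Proposition \ref{equation prop} gives
$$(N-n)\frac{e^{n+1}}{(n+1)!}\le h_X(e)\le(n+1)(n+2)\lambda e^n(N-n).$$
Hence $e\le(n+1)\,(n+2)!\,\lambda$, a contradiction.
\end{proof}

\section{Adjoint linear systems}

In this section, $k$ is uncountable, $X$ is a normal projective variety of dimension $n\ge1$, and $H$ is a nef and big Cartier divisor on $X$. We put $\omega_X=\OO_X(K_X)$. A property holds at a \emph{very general} point if it holds outside a countable union of proper closed subsets.

We use three standard facts about a projective variety $Y$ of dimension $n$. They hold in every characteristic; see \cite{Fuj} and \cite[1.4.35, 1.4.41, 2.2.15]{Laz}.
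\begin{enumerate}[label=(\alph*)]
\item (Fujita vanishing.) For a coherent sheaf $\mathcal F$ and an ample divisor $A$, there is $j\ge1$ such that $H^1(Y,\mathcal F(jA+B))=0$ for every nef Cartier divisor $B$.
\item If $B$ is nef, then $h^0(qB)/q^n$ tends to $B^n/n!$ as $q\to\infty$.
\item (Siu's criterion.) If $B,B'$ are nef and $B^n>nB^{n-1}B'$, then $B-B'$ is big.
\end{enumerate}

Since $H$ is big, we can fix a relation
$$cH\sim A+E,$$
where $c\ge1$, $E$ is effective and $A$ is three times a very ample divisor. If $H$ is ample, we take $E=0$.

\begin{definition}\label{S def}
Let $\Sigma(H)$ be the set of smooth points $x\in X\setminus E$ such that $H\cdot C\ge\mult_xC$ for every curve $C$ through $x$. We say that $H$ satisfies $(S)$ if a very general point lies in $\Sigma(H)$.
\end{definition}

Thus $(S)$ says that the Seshadri constant of $H$ at a very general point is at least $1$. The divisor $cH$ satisfies $(S)$.

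\begin{lemma}\label{jet lem}
Let $x\ne y$ be points of $\Sigma(H)$, and let $a\ge2n+3$. For all large $q$, the sections of $\omega_X(aqH)$ can be prescribed arbitrarily and simultaneously modulo $\mm_x^{(n+1)q}$ and $\mm_y^{(n+1)q}$.
\end{lemma}
\begin{proof}
Let $\pi:\widetilde X\to X$ be the blow-up of $x$ and $y$, with exceptional divisors $E_x$ and $E_y$. The divisors $\pi^*H-E_x$ and $\pi^*H-E_y$ are nef, and $\pi^*A-E_x-E_y$ is ample. Take $j$ as in (a) for this ample divisor and the sheaf $\pi^*\omega_X$. For $q\ge cj$, the divisor
$$B=(aq-cj)\pi^*H-(n+1)q(E_x+E_y)$$
is nef. By (a) and the Leray spectral sequence, we obtain
$$H^1\big(X,\ (\mm_x\mm_y)^{(n+1)q+j}\cdot\omega_X(jA+(aq-cj)H)\big)=0.$$
So the sheaf $\omega_X(jA+(aq-cj)H)$ has the required property. It remains to multiply by the section defining $jE$, which is a unit at $x$ and $y$.
\end{proof}

Let $q$ be a power of $p$, and $B$ a Cartier divisor. The iterated Cartier operator on the smooth locus of $X$ gives the \emph{trace map}
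$$\operatorname{Tr}:H^0(X,\omega_X(qB))\to H^0(X,\omega_X(B)).$$
Let $t_1,\dots,t_n$ be coordinates at a smooth point, $dt=dt_1\wedge\dots\wedge dt_n$, and $h$ a local generator of $\OO_X(B)$. With $\mathbf 1=(1,\dots,1)$, we have
\begin{equation}\label{trace eq}
\operatorname{Tr}\Big(\sum_\beta c_\beta t^\beta\,dt\otimes h^q\Big)=\sum_\beta c_{q\beta+(q-1)\mathbf 1}^{1/q}\,t^\beta\,dt\otimes h.
\end{equation}

\begin{proposition}\label{section prop}
Suppose that $H$ satisfies $(S)$, and let $L=K_X+(2n+4)H$.
\begin{enumerate}[label=(\roman*)]
\item The system $|L|$ separates points and tangent vectors on $\Sigma(H)$, and it defines a birational map onto its image.
\item We have $h^0(X,L)\ge H^n/n!$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By (\ref{trace eq}), the constant and linear terms of $\operatorname{Tr}(s)$ are the $q$-th roots of distinct coefficients of $s$ of degree less than $(n+1)q$. By Lemma \ref{jet lem}, sections of $L$ can therefore be prescribed modulo $\mm_x^2$ and $\mm_y^2$ for any $x\ne y$ in $\Sigma(H)$. This proves the first assertion, and it shows that the map is generically finite and separable. A very general fiber is contained in $\Sigma(H)$, so it consists of one point.

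(ii) Fix $x\in\Sigma(H)$. Order the exponents $\beta\in\mathbb N^n$ by total degree, and lexicographically within each degree. For a nonzero section $s$, let $\nu(s)$ be the smallest exponent in its expansion at $x$. Then $\nu$ is additive on products. On a finite-dimensional space of sections, the number of values of $\nu$ equals the dimension.

Let $q$ be a large power of $p$, let $0\ne s\in H^0(X,qH)$, and put $\beta=\nu(s)$. Define $\beta'\in\{0,\dots,q-1\}^n$ by
$$\beta+\beta'=q\lfloor\beta/q\rfloor+(q-1)\mathbf 1,$$
where the integer part is taken in each entry. By Lemma \ref{jet lem}, there is a section $s'$ of $\omega_X((2n+3)qH)$ with $\nu(s')=\beta'$. The map $\alpha\mapsto q\alpha+(q-1)\mathbf 1$ preserves the order. So (\ref{trace eq}) shows that $\operatorname{Tr}(ss')$ is a nonzero section of $L$ with
$$\nu(\operatorname{Tr}(ss'))=\lfloor\beta/q\rfloor.$$
The fibers of $\beta\mapsto\lfloor\beta/q\rfloor$ have $q^n$ elements. Hence $h^0(L)\ge h^0(qH)/q^n$, and we conclude by (b).
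\end{proof}

For the rest of this section, we assume in addition that $K_X$ is $\QQ$-Cartier and that $H-K_X$ is pseudo-effective. We define the following constants, which depend only on $n$:
$$\lambda=n!\,(2n+6)^n,\quad e=(n+3)!\,\lambda,\quad \gamma=n(n+1)\lambda+1,\quad b=\binom{5n+11}{n}.$$

\begin{lemma}\label{model lem}
Suppose that $H$ satisfies $(S)$. Let $X'\subset\PP^N$ be the image of $X$ under the complete system $|L|$ of Proposition \ref{section prop}, and let $d$ be its degree. Let $Y$ be the normalization of the graph, with projections $\mu:Y\to X$ and $\psi:Y\to X'$. Let $M$ be the pull-back of a hyperplane by $\psi$, and put $P=(2n+6)\mu^*H$. Then:
\begin{enumerate}[label=(\roman*)]
\item $d\le(2n+6)^nH^n$.
\item $X'$ is generically cut out in degree $e$.
\item $\gamma M-P$ is big.
\end{enumerate}
\end{lemma}
\begin{proof}
The divisor $\mu^*L-M$ is $\QQ$-linearly equivalent to the fixed part of $\mu^*|L|$, which is effective. The divisor $P-\mu^*L=\mu^*(2H-K_X)$ is big. Hence $P-M$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. Since $M$ and $P$ are nef and $\psi$ is birational, Proposition \ref{section prop} gives
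$$d=M^n\le M^{n-1}P\le P^n=(2n+6)^nH^n\le\lambda(N+1).$$
This proves (i), and (ii) follows from Corollary \ref{equation cor}. By (\ref{minimal degree}), we have $N+1\le(n+1)d$. Thus $nM^{n-1}P\le n(n+1)\lambda M^n<\gamma M^n$, and (iii) follows from Siu's criterion.
\end{proof}

We now bound the multiple of $H$ that is needed for $(S)$. The idea is that a curve with small Seshadri ratio spans a small linear space in $\PP^N$. As $X'$ has equations of low degree, this linear space contains a curve of bounded degree on $X'$.

\begin{proposition}\label{Seshadri prop}
Let $m$ be the smallest positive integer such that $mH$ satisfies $(S)$. Then $(2n+6)m\le\gamma e^b$.
\end{proposition}
\begin{proof}
We may assume that $m\ge2$. We apply Lemma \ref{model lem} to $mH$ and keep its notation, so that
$$L=K_X+(2n+4)mH,\qquad P=(2n+6)m\,\mu^*H.$$
Let $I$ be the ideal of $X'$. Choose effective $\QQ$-divisors $E_1\sim_\QQ 2mH-K_X$ on $X$ and $E_2\sim_\QQ\gamma M-P$ on $Y$. Let $U$ be a smooth dense open set over which $\mu$ and $\psi$ are isomorphisms. We regard it as a subset of $X$, of $Y$ and of $X'$. After shrinking, $U$ is disjoint from $E$, $E_1$, $E_2$, from the base locus of $|L|$, and from all components of $Z(I_e)$ other than $X'$.

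Since $(m-1)H$ does not satisfy $(S)$, there are a point $x\in U$ and a curve $C\subset X$ through $x$ with $(m-1)H\cdot C<\mult_xC$. As $C\not\subset E_1$ and $m\le2(m-1)$, we get
$$L\cdot C\le(2n+6)mH\cdot C<(4n+12)\mult_xC.$$
Hence every section of $L$ vanishing to order at least $4n+12$ at $x$ vanishes on $C$. These sections form a subspace of codimension at most $b$. Therefore, the image of $C$ in $X'$ lies in a linear subspace $\Pi\subset\PP^N$ of dimension less than $b$.

Let $W$ be an irreducible component of $\Pi\cap Z(I_e)$ containing the image of $C$. It has positive dimension, and $\deg W\le e^b$ by B\'ezout's inequality. Since $X'$ is the only component of $Z(I_e)$ through $x$, we have $W\subset X'$. Cutting $W$ by hyperplanes through $x$, we find a curve on $X'$ through $x$ of degree at most $e^b$. Let $\Gamma\subset Y$ be its strict transform.

As $x\notin E$, the integer $\mu^*H\cdot\Gamma$ is positive. As $x\notin E_2$, we conclude that
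$$(2n+6)m\le P\cdot\Gamma\le\gamma M\cdot\Gamma\le\gamma e^b.\qedhere$$
\end{proof}

Combining the last three statements, we obtain:

\begin{theorem}\label{model thm}
There is a positive integer $a$ such that $|K_X+aH|$ maps $X$ birationally onto a nondegenerate variety $X'\subset\PP^N$ which is generically cut out in degree $e$ and has degree at most $(\gamma e^b)^nH^n$.
\end{theorem}

\section{Vector fields on varieties of general type}

With the constants of Section 4, we put
$$C_n=(\gamma e^{b+1})^n.$$

\begin{definition}
Let $D$ be a vector field on $X$ and $\mathcal L$ a line bundle. We say that $D$ \emph{lifts to} $\mathcal L$ if there is a $k$-linear map of sheaves $\widetilde D:\mathcal L\to\mathcal L$ such that $\widetilde D(fs)=D(f)s+f\widetilde D(s)$ for all local sections $f$ of $\OO_X$ and $s$ of $\mathcal L$.
\end{definition}

The obstruction to lifting lies in $H^1(X,\OO_X)$. If $X$ is normal and $rK_X$ is Cartier, then every vector field lifts to $\OO_X(rK_X)$. Indeed, the Lie derivative is a lift on the smooth locus, and it extends by normality.

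\begin{theorem}\label{polarized thm}
Let $X$ be a normal projective variety of dimension $n$ which is not ruled, and suppose that $K_X$ is $\QQ$-Cartier. Let $H$ be a nef and big Cartier divisor such that $H-K_X$ is pseudo-effective. If $p>C_nH^n$, then:
\begin{enumerate}[label=(\roman*)]
\item No nonzero vector field on $X$ lifts to $\OO_X(H)$.
\item The automorphisms $g$ of $X$ with $g^*H\sim H$ form a finite group of order prime to $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
The hypotheses are preserved by extensions of algebraically closed fields, so we may assume that $k$ is uncountable. Take $a$ and $X'$ as in Theorem \ref{model thm}. Then $p>e^n\deg X'$, so Corollary \ref{nonruled cor} applies to $X'$.

Let $X^\circ$ be the smooth locus, and put $\mathcal L=\omega_X(aH)|_{X^\circ}$ and $V=H^0(X^\circ,\mathcal L)$. A vector field $D$ that lifts to $\OO_X(H)$ also lifts to $\mathcal L$. It therefore defines a derivation of degree $0$ of $\bigoplus_jH^0(X^\circ,\mathcal L^j)$. This derivation preserves the subring generated by $V$, which is the homogeneous coordinate ring of $X'$. We obtain an element of $\mathfrak g_{X'}$ that induces $D$ on $k(X')=k(X)$. This element is a scalar, so $D=0$.

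The group in (ii) acts on $\PP^N$ preserving $X'$. The action is faithful because $X\dashrightarrow X'$ is birational. So the group embeds in $G_{X'}(k)/k^\times$.
\end{proof}

For example, a smooth projective variety with $K_X\sim0$ and $H^1(\OO_X)=0$ has no nonzero vector field if it carries an ample divisor $H$ with $p>C_nH^n$.

\begin{theorem}\label{general type thm}
Let $X$ be a projective variety of dimension $n$ with canonical singularities, such that $K_X$ is nef and big and $rK_X$ is Cartier. If $p>C_nr^nK_X^n$, then $X$ has no nonzero vector field, $\Aut_X$ is finite \'etale of order prime to $p$, and $\Def_X$ is pro-representable.
\end{theorem}
\begin{proof}
Since $X$ is canonical, a pluricanonical form on $X$ has no pole along any prime divisor of any normal birational model. There is no nonzero pluricanonical form on $W\times\PP^1$ for $W$ smooth, so $X$ is not ruled.

We apply Theorem \ref{polarized thm} to $H=rK_X$. Every vector field lifts to $\OO_X(H)$, so $\Lie\Aut_X=H^0(\Der_k(\OO_X))=0$. Every automorphism preserves the class of $H$, so $\Aut_X(k)$ is finite of order prime to $p$. Finally, a proper scheme without nonzero vector fields has a pro-representable deformation functor \cite[Section 3]{Sch}.
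\end{proof}

For ruled varieties, vector fields do exist in general. The same method shows that they are integrable, provided that the polarization is base point free.

\begin{corollary}\label{integrable cor}
Let $X$ be a smooth projective variety of dimension $n$. Let $H$ be ample and base point free, with $H-K_X$ pseudo-effective. If $p>C_nH^n$, then every vector field that lifts to $\OO_X(H)$ lies in $\Lie(\Aut_X)_{\mathrm{red}}$. In particular, it extends to a global Hasse--Schmidt derivation of infinite length.
\end{corollary}
\begin{proof}
We may again assume that $k$ is uncountable. For a point $x$ on a curve $C$, some member of $|H|$ passes through $x$ and does not contain $C$. Hence $\Sigma(H)=X$, and $|K_X+(2n+4)H|$ embeds $X$ by Proposition \ref{section prop}. By Lemma \ref{model lem} and Theorem \ref{Cartier thm}, the group $G_X$ of this embedding is smooth. As in the proof of Theorem \ref{polarized thm}, the vector field comes from $\Lie G_X$.
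\end{proof}

\section{Deformations of canonical surfaces}

In this section, $X$ is the canonical model of a surface of general type. Thus $K_X$ is ample, and the singularities of $X$ are rational double points. We put $v=K_X^2$ and $\chi=\chi(\OO_X)$. For $p\ge11$, the following facts are known.
\begin{enumerate}[label=(\Alph*)]
\item The divisor $5K_X$ is very ample, and $h^0(mK_X)=\binom m2v+\chi$ for $m\ge2$ \cite{Eke}.
\item We have $\chi\ge1$ \cite{She}.
\item We have $p_g\le v/2+2$ \cite{Lie}.
\item A rational double point of type $A_l$, $D_l$, $E_6$, $E_7$ or $E_8$ has completed local ring $k[[x,y]]^\Gamma$, where $\Gamma\subset\operatorname{SL}_2(k)$ has order $l+1$, $4(l-2)$, $24$, $48$ or $120$ respectively, provided that $p$ does not divide this number \cite{Art}.
\end{enumerate}

Following \cite{Miy}, for an artinian local $k$-algebra $A$ with residue field $k$, we write $\HS_k^A(R)$ for the group of $A$-automorphisms of $R\otimes_kA$ that reduce to the identity of $R$.

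\begin{lemma}\label{lifting lem}
Suppose that $p>5v+34$. For every affine open subset $\operatorname{Spec}R\subset X$ and every small extension $A'\to A$, the map $\HS_k^{A'}(R)\to\HS_k^A(R)$ is surjective.
\end{lemma}
\begin{proof}
Let $b_1,b_2$ be the Betti numbers of the minimal resolution of $X$. By Noether's formula, the inequality $b_1\le2h^1(\OO_X)$ and (C), we have
$$b_2=12\chi-v-2+2b_1\le12p_g+10-v\le5v+34.$$
So each singular point has at most $5v+33$ exceptional curves, and (D) applies to it with $\Gamma$ of order prime to $p$.

The obstruction to lifting $\sigma\in\HS_k^A(R)$ lies in $T^1_{R/k}$ \cite[Section 3]{Miy}. This module has finite length and is supported at the singular points. By its construction, the obstruction vanishes at such a point if $\sigma$ lifts over the completed local ring $\widehat R=k[[x,y]]^\Gamma$.

The group $\Gamma$ acts freely outside the origin, so the quotient map is \'etale there. Hence $\sigma$ lifts uniquely to the punctured spectrum of $k[[x,y]]\otimes A$. Taking global sections, we get a $\Gamma$-equivariant element of $\HS_k^A(k[[x,y]])$. Such elements correspond bijectively to $\Gamma$-linear maps
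$$kx\oplus ky\to k[[x,y]]\otimes_k\mm_A.$$
These maps lift along $\mm_{A'}\to\mm_A$. Restricting a lift to the $\Gamma$-invariants, we obtain a lift of $\sigma$ over $\widehat R$.
\end{proof}

\begin{theorem}\label{surface thm}
Suppose that $p>\max\{1250,400v\}$. Then $\Aut_X$ is finite \'etale of order prime to $p$, and both $\Def_X$ and $\Def'_X$ are pro-representable.
\end{theorem}
\begin{proof}
Embed $X$ by $|5K_X|$, so that $d=25v$ and $N+1=10v+\chi$. In this proof, $e$ denotes an arbitrary integer. If $X$ is not generically cut out in degree $e$, then Proposition \ref{equation prop} and (A) give
$$\binom{e+3}{3}+(10v+\chi-4)\binom{e+2}{3}\le\binom{5e}{2}v+\chi.$$
For $e=4,5,6$, this inequality reads
$$10v+19\chi\le45,\qquad 50v+34\chi\le84,\qquad 125v+55\chi\le140.$$
By (B), the first fails for $v\ge3$, the second for $v=2$ and the third for $v=1$. The corresponding values of $e^2d$ are $400v$, $1250$ and $900$. Thus Corollary \ref{nonruled cor} applies in every case. The assertions on $\Aut_X$ and $\Def_X$ follow as in Section 5.

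Let us check $(H_1)$ for $\Def'_X$. Let $A'\to A$ be a small extension and $A''\to A$ any morphism. Let $X'$ and $X''$ be locally trivial deformations over $A'$ and $A''$, and fix an isomorphism between their restrictions to $A$. On an affine open set $\operatorname{Spec}R$ where both are trivial, the two trivializations differ over $A$ by an element of $\HS_k^A(R)$. By Lemma \ref{lifting lem}, we can change the trivialization of $X'$ so that they agree. Hence the glued deformation over $A'\times_AA''$ is locally trivial, and the map
$$\Def'_X(A'\times_AA'')\to\Def'_X(A')\times_{\Def'_X(A)}\Def'_X(A'')$$
is surjective. Since $\Def'_X$ is a subfunctor of the pro-representable functor $\Def_X$, this map is also injective, and the tangent space is finite-dimensional. By \cite[Theorem 2.11]{Sch}, the functor $\Def'_X$ is pro-representable.
\end{proof}

\begin{remark}
Let $S$ be any smooth projective surface of general type and $\pi:S\to X$ the morphism to its canonical model. As $\pi_*\OO_S=\OO_X$, vector fields on $S$ descend to $X$. So $S$ has no nonzero vector field in the range of Theorem \ref{surface thm}.
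\end{remark}

\section{Examples of linear growth}

Finally, we show that the order of growth in Theorems \ref{general type thm} and \ref{surface thm} cannot be improved. Let $p\ge5$, and let $\beta_1,\dots,\beta_5\in k$ be distinct. On $\PP^1\times\PP^1$, with coordinates $(x_0:x_1)$ and $(y_0:y_1)$, consider the form
$$f=x_0\,(y_0x_1^p-y_1x_0^p)\prod_{i=1}^5(y_1-\beta_iy_0)$$
of bidegree $(p+1,6)$. Let $\rho:S\to\PP^1\times\PP^1$ be the double cover $z^2=f$.

\begin{lemma}\label{example lem}
The surface $S$ has only rational double points, $K_S$ is ample with $K_S^2=2p-6$, and $S$ has a nonzero vector field.
\end{lemma}
\begin{proof}
The branch curve consists of the line $x_0=0$, the graph of Frobenius, and the five lines $y_1=\beta_iy_0$. All these curves are smooth, and no three of them meet. The graph of Frobenius meets each of the five lines at one point, where $S$ has the local equation $z^2=y(y-x^p)$ up to a unit. This is a singularity of type $A_{2p-1}$. All other intersections are transversal and give singularities of type $A_1$.

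The formula for double covers gives $\omega_S=\rho^*\OO\big(\frac{p-3}{2},1\big)$. So $K_S$ is ample and $K_S^2=2(p-3)$. The derivation $x_0\,\partial/\partial x_1$ has bidegree $(0,0)$ and kills $f$. Hence it defines a nonzero vector field on $S$.
\end{proof}

\begin{proposition}\label{example prop}
For every $n\ge2$ and $p\ge5$, there is a projective variety $X$ of dimension $n$ with canonical singularities and a nonzero vector field, such that $K_X$ is an ample Cartier divisor and $K_X^n=2^{n-2}n!\,(p-3)$.
\end{proposition}
\begin{proof}
Let $X=S\times B^{n-2}$, where $B$ is a smooth projective curve of genus $2$. The minimal resolution of $S$ gives a crepant resolution of $X$, so $X$ is canonical. The vector field of Lemma \ref{example lem} induces one on $X$, and
$$K_X^n=\frac{n!}{2}\cdot K_S^2\cdot2^{n-2}=2^{n-2}n!\,(p-3).\qedhere$$
\end{proof}

\end{document}
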